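# Almost-everywhere well-posedness of the McKean–Vlasov equation stops at the Osgood condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the DiPerna–Lions theory has no counterpart for the McKean–Vlasov equation with diffusion, nor for the associated first order equation on random measures. Given $d\ge2$ and any family of reference measures on $\mathcal P(\mathbb R^d)$, we build a drift that is smooth in space, depends on the law through two Fourier coefficients, is of class $W^{1,p}$ in them for every $p<\infty$, and is divergence free in both variables. Every initial law in an open set then has infinitely many solutions, and neither Lipschitz approximation nor the mean-field limit selects one. We also find the exact threshold: for incompressible Sobolev drifts with a given modulus of continuity in the law, uniqueness for a dense set of initial laws holds if and only if the modulus is Osgood. Our tool is a pair of shears separated by a feedback translation, which uses the diffusion to erase the information carried by a moment.

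## 1. Introduction

Many ill-posed differential equations become well posed once a negligible set of initial data is discarded. Two results suggest that this should also happen for equations whose unknown is a probability measure.

- **(A)** A divergence-free Sobolev vector field on $\mathbb R^n$ has a unique measure-preserving flow, which is stable under approximation [DL89, Amb04]. If the Sobolev exponent exceeds $n$, almost every point starts exactly one trajectory [CC21]. The theory extends to SDEs [Fig08, Tre16], Wiener spaces [AF09] and metric measure spaces [AT14].
- **(B)** The McKean–Vlasov equation gives rise to a linear first order equation on random measures, whose solutions satisfy a superposition principle [Pin25a, PS25].

In [Pin25a], Pinzi proposes to use (B) to carry (A) over to McKean–Vlasov equations with rough coefficients. He poses the problem of finding a class of curves of random measures, possibly defined by a reference measure on $\mathcal P(\mathbb R^d)$, in which existence and uniqueness hold. We show that, for Sobolev and divergence hypotheses as in (A), no such theory exists.

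Fix $d\geq 2$, $\nu>0$ and $T=3$. We consider

$$dX_t=b_t(X_t,\operatorname{Law}(X_t))\,dt+\sqrt{2\nu}\,dW_t,\tag{1.1}$$

$$\partial_t\mu_t+\operatorname{div}(b_t(\cdot,\mu_t)\mu_t)=\nu\Delta\mu_t,\tag{1.2}$$

$$\partial_tM_t=\mathcal K^*_{b_t,2\nu\mathrm{Id}}M_t,\tag{1.3}$$

where (1.3) is recalled in §2. Our drifts have the form

$$b_t(x,\mu)=v_t(x)+B_t(z(\mu)),\qquad z(\mu)=(z_1(\mu),z_2(\mu)),\quad z_k(\mu)=\int e^{ix_k}\,d\mu.\tag{1.4}$$

Here $v_t$ is $2\pi$-periodic and $B_t:\mathbb C^2\to\mathbb R^2\times\{0\}$. The map $z$ takes values in the closed unit bidisc $\mathbb D^2$.

We call $b$ *incompressible* if $\operatorname{div}v_t=0$ and, for $k=1,2$, the component $B^k_t$ is invariant under rotations of $z_k$. For such a drift, the particle system

$$dX^i_t=b_t(X^i_t,\mu^N_t)\,dt+\sqrt{2\nu}\,dW^i_t,\qquad \mu_t^N=\frac1N\sum_{i=1}^N\delta_{X^i_t},\tag{1.5}$$

has a divergence-free drift on $(\mathbb R^d)^N$ for every $N$. Indeed, $B^k$ contributes to the divergence its derivative under a common translation along $e_k$, and this translation rotates $z_k$.

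**Theorem 1.1.** *Let $(Q_t)_{t\in[0,T]}\subset\mathcal P(\mathcal P(\mathbb R^d))$ be any Borel family, and let $\overline M\in\mathcal P(\mathcal P(\mathbb R^d))$ satisfy $\overline M(z_1z_2\ne0)>0$. There exist an incompressible drift (1.4) and a narrowly open set $U$, with $\overline M(U)>0$, such that:*

1. *$v$ is smooth, each $B_t$ is smooth, and for every $p<\infty$*
$$\sup_t\|B_t\|^p_{W^{1,p}(\mathbb D^2)}+\int_0^T\!\!\int|\nabla B_t(z(\mu))|^p\,dQ_t(\mu)\,dt<\infty;\tag{1.6}$$
2. *there is a curve $\varrho$ such that every solution of (1.2) with $\mu_0\in U$ satisfies $z(\mu_t)=\varrho(t)$ for $t\in[1,2]$, while $Q_t(z=\varrho(t))=0$ for a.e. such $t$;*
3. *every $\mu_0\in U$ starts solutions $\mu^\sigma$, $\sigma\in(-1,1)$, that are pairwise distinct at time $T$. For each $\sigma$ there are incompressible drifts $v+B^{m,\sigma}(z)$, Lipschitz in $z$, with $B^{m,\sigma}\to B$ in the norms (1.6), whose solutions converge to $\mu^\sigma$ for every $\mu_0\in U$;*
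4. *for every $\mu_0\in U$, if the $X_0^i$ are independent with law $\mu_0$, then $\mu^N_T$ does not converge in law as $N\to\infty$.*

The assumption on $\overline M$ holds, for instance, whenever $\overline M$ has full support. By Morrey's inequality, the drift is $\alpha$-Hölder in the law for every $\alpha<1$, uniformly in time.

The exact threshold is as follows. Let $\omega$ be a concave, increasing modulus of continuity, and consider the condition

$$|b_t|\le L(t),\qquad |b_t(x,\mu)-b_t(x',\mu')|\le L(t)\big(|x-x'|+\omega(W_1(\mu,\mu'))\big),\qquad L\in L^1(0,T).\tag{1.7}$$

**Theorem 1.2.**

1. *If $\int_0^1dr/\omega(r)=\infty$, then under (1.7) every initial law has at most one solution.*
2. *If $\int_0^1dr/\omega(r)<\infty$, there is an incompressible drift satisfying (1.7) and Claims (1)–(3) of Theorem 1.1, except that $v$ is only in $L^1(0,T;W^{1,\infty})$.*

Claim (1) is classical. Claim (2) says that incompressibility, Sobolev regularity and the removal of exceptional initial laws, even taken together, gain nothing over it.

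**Corollary 1.3.** *Let $b$ and $U$ be as in Theorem 1.1.*

1. *If $M_0(U)=1$, then (1.3) has infinitely many solutions, and each of them satisfies $M_t\perp Q_t$ for a.e. $t\in[1,2]$.*
2. *For a suitable $\overline M$, one can precede $b$ by a smooth drift independent of the law so that the non-uniqueness and non-selection in Claims (3) and (4) of Theorem 1.1 hold for every initial law.*

The diffusion is responsible for all this. If it is removed, the same drift has a unique solution for almost every initial law (Proposition 5.3). Our results concern classes of drifts defined by regularity and divergence bounds. They do not exclude theories based on monotonicity or on a common noise.

Non-uniqueness caused by the dependence on the law goes back to Scheutzow [Sch87]. Recent examples use Hölder diffusion coefficients [BNP26] or drifts that are rough in space [Lü26]. The Osgood condition is sharp for passive scalars in finite dimension [LLT26], but there (A) rules out incompressible Sobolev counterexamples to almost-everywhere well-posedness. For the equation on random measures without diffusion, atomic reference measures are studied in [Pin25b]. We know of no earlier obstruction to a DiPerna–Lions theory on the space of laws.

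Several ingredients have precedents. Damping by a shear is Taylor dispersion [Tay53], and Rowan [Row25] uses advection to move Fourier mass to strongly damped modes. Our basic block resembles the spin echo [Hah50]. Stages of increasing gain that accumulate in finite time are used for stabilization in [CN17]. Alternating behaviour along a sequence of scales yields non-selection in [CCS23]; see also [GGS26].

**Outline of the paper.** In **Section 2** we collect basic facts about the three equations. In **Section 3** we introduce echo blocks and compute their effect on $z$. In **Section 4** we build the drift, prove concentration and non-uniqueness, and check its regularity. In **Section 5** we treat Lipschitz approximations and particle systems, and conclude the proofs.

## 2. Preliminaries

### 2.1. Notions of solution

Solutions of (1.2) are narrowly continuous distributional solutions. The distance $W_1$ is built on $|x-y|\wedge1$, so $z$ is $W_1$-Lipschitz. All our drifts satisfy $|b_t|+\operatorname{Lip}_xb_t\le L(t)$ with $L\in L^1$.

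By the stochastic superposition principle [Fig08, Tre16] and pathwise uniqueness for Lipschitz SDEs, every solution of (1.2) is the curve of marginals of a strong solution of (1.1). If (1.7) holds with $\omega(r)=r$, the solution exists, is unique and depends continuously on $\mu_0$ [Szn91].

For $F(\mu)=\Psi(\int\phi_1d\mu,\dots,\int\phi_ld\mu)$, with $\Psi\in C^1_c$ and $\phi_i\in C_c^2$, equation (1.3) means

$$\frac d{dt}\int F\,dM_t=\int\sum_i\partial_i\Psi\int\big(b_t(\cdot,\mu)\cdot\nabla\phi_i+\nu\Delta\phi_i\big)\,d\mu\,dM_t(\mu).$$

We use the following case of [Pin25a, Theorem 1.1].

**Theorem 2.1.** *Let $b$ be Borel with $|b_t|\le L(t)$, $L\in L^1$. A continuous curve $(M_t)$ solves (1.3) if and only if it is the curve of marginals of a probability measure concentrated on solutions of (1.2).*

### 2.2. Translations

If $v=0$ on $[s,t]$, then $X_t=X_s+u+\sqrt{2\nu}(W_t-W_s)$, where the *displacement* $u=\int_s^tB_r(z(\mu_r))\,dr$ is deterministic. Hence

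$$\int e^{iq\cdot x}d\mu_t=e^{iq\cdot u-\nu|q|^2(t-s)}\int e^{iq\cdot x}d\mu_s\qquad\text{for all }q\in\mathbb R^d.\tag{2.1}$$

We fix $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$, and write $\beta_{s,\delta}(t)=\delta^{-1}\beta((t-s)/\delta)$. We also fix an even $\chi\in C^\infty_c(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $k\in\{1,2\}$, the other index is denoted by $k'$.

## 3. Echo blocks

A fast shear sends a small part of $z_k$ to high frequency, and a second shear brings some of it back. The amount that returns depends on a translation made in between.

**Definition 3.1.** Let $n\in\mathbb N$, $\delta=n^{-2}$, $c>0$, $\tau\geq\delta$, and set $s_l=s+\tau+(l-1)\delta$ for $l=1,\dots,4$. An *echo block of direction $k$* is a drift on $[s,s_4]$ made of four steps:

1. on $[s,s_1]$, a spatially constant drift parallel to $e_{k'}$;
2. on $[s_1,s_2]$, the shear $c\,\beta_{s_1,\delta}(t)\sin(nx_{k'})\,e_k$;
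3. on $[s_2,s_3]$, a spatially constant drift with displacement $\psi e_{k'}$ and parallel to $e_{k'}$;
4. on $[s_3,s_4]$, the shear $c\,\beta_{s_3,\delta}(t)\cos(nx_{k'})\,e_k$.

Let $Z_t=Z_0+\sqrt{2\nu}\,w_t$, where $w$ is a real Brownian motion and $Z_0$ is independent and uniform on $[0,2\pi]$. Define

$$S_1=\int_0^1\beta(t)\sin Z_t\,dt,\qquad S_2(\varphi)=\int_0^1\beta(t)\cos(Z_{2+t}+\varphi)\,dt,$$

$$\gamma_c=\mathbb E\cos(cS_1),\qquad\Gamma_c(\varphi)=\mathbb E\cos\big(c(S_1+S_2(\varphi))\big).$$

Both $\gamma_c$ and $\Gamma_c$ take values in $[1-2c^2,1]$.

**Lemma 3.2.** *Assume $\nu n^2\tau\ge1$ and put $\varepsilon=e^{-\nu n^2\tau}$. For every law $\mu_s$, the solution driven by an echo block satisfies*

$$|z_k(\mu_{s_2})-e^{-\nu(s_2-s)}\gamma_c\,z_k(\mu_s)|\le4\varepsilon,\qquad |z_k(\mu_{s_4})-e^{-\nu(s_4-s)}\Gamma_c(n\psi)\,z_k(\mu_s)|\le4\varepsilon.$$

*Proof.* Condition on $X_{s_1}=x$. Since $n^2\delta=1$, the process $t\mapsto nX^{k'}_{s_1+\delta t}$ is a copy of $Z$ started at $nx_{k'}$, shifted by $n\psi$ for $t\geq2$. It is independent of $W^k$. Moreover,

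$$X^k_{s_4}=x_k+\sqrt{2\nu}\,(W^k_{s_4}-W^k_{s_1})+c\big(S_1+S_2(n\psi)\big).$$

Therefore

$$z_k(\mu_{s_4})=e^{-3\nu\delta}\int e^{ix_k}H(nx_{k'})\,d\mu_{s_1}(x),\qquad H(\zeta)=\mathbb E\big[e^{ic(S_1+S_2(n\psi))}\mid Z_0=\zeta\big].$$

The function $H$ is smooth and periodic, with $|H|\le1$. Replacing $Z_0$ by $Z_0+\pi$ changes the sign of $S_1+S_2$, so the mean of $H$ is $\Gamma_c(n\psi)$.

Expand $H$ in a Fourier series and apply (2.1) on $[s,s_1]$. The mean gives the main term. The other modes contribute at most $\sum_{l\ne0}e^{-\nu l^2n^2\tau}\le4\varepsilon$. The estimate at $s_2$ is proved in the same way, without $S_2$. ∎

**Lemma 3.3.** *There are $c_*,C_*>0$, depending only on $\nu$ and $\beta$, such that for $c\le c_*$ there is a smooth function $\Phi_c$ on $[-c^2/C_*,c^2/C_*]$ with*

$$\Gamma_c(\Phi_c(u))=e^u\,\Gamma_c(0),\qquad\Phi_c(0)=0,\qquad|\Phi_c'|\le C_*c^{-2}.$$

*Proof.* Write $S=S_1+S_2(\varphi)$. The quantity $\mathbb ES_2(\varphi)^2$ does not depend on $\varphi$. Since $Z_t$ is uniform modulo $2\pi$ and independent of later increments,

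$$\mathbb E[S_1S_2(\varphi)]=-\frac\lambda2\sin\varphi,\qquad\lambda=\iint\beta(t)\beta(t')e^{-\nu(2+t'-t)}\,dt\,dt'\ge e^{-3\nu}.$$

As $|S|\le2$ and $|\partial_\varphi S|\le1$, we get

$$\Gamma_c'(\varphi)=-c\,\mathbb E[\sin(cS)\,\partial_\varphi S]=-\frac{c^2}2\partial_\varphi\mathbb ES^2+O(c^4)=\frac\lambda2c^2\cos\varphi+O(c^4).$$

For small $c$ it follows that $(\log\Gamma_c)'\ge\lambda c^2/8$ on $[-1,1]$. Take for $\Phi_c$ the inverse of $\log\Gamma_c-\log\Gamma_c(0)$. ∎

## 4. Concentration of the moments and non-uniqueness

### 4.1. Parameters and coordinates

Set

$$n_j=2^j,\qquad\delta_j=n_j^{-2},\qquad\tau_j=j^{-2},\qquad r_j=e^{-3^j}.$$

We use two regimes:

- the *smooth regime* $c_j=e^{-j^2}$, for Theorem 1.1;
- the *critical regime* $c_j=j^{-2}2^{-j}$, for Theorem 1.2, in which $\int_0^1dr/\omega(r)<\infty$ is assumed.

Put $g_j=(c_j^2n_j)^{-1}$ and $\varepsilon_j=e^{-\nu n_j^2\tau_j}$. In both regimes,

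$$1\le g_j\le e^{2j^2},\qquad r_j=o(c_j^2),\qquad g_j\varepsilon_j=o(r_{j+1}).\tag{4.1}$$

*Round $j$* consists, for $k=1$ and then for $k=2$, of an echo block of direction $k$, an interval of length $\tau_j$, and a second echo block of direction $k$. All blocks in round $j$ have parameters $(n_j,c_j,\tau_j)$.

The lengths of the rounds are summable. For $j\ge j_0$ we place round $j$ on $[t_j,t_{j+1}]$, with $t_{j_0}>0$ and $t_j\uparrow1$. The field $v$ consists of the shears of these blocks and vanishes at all other times. We set $B=0$ on $[0,t_{j_0}]$.

Fix $\kappa\in(0,1)$ with $\overline M(|z_1|>\kappa,\ |z_2|>\kappa)>0$, and let

$$\mathcal Z=\{\zeta\in\mathbb C^2:\kappa\le|\zeta_1|,|\zeta_2|\le2\}.$$

The drift depends on a parameter $\zeta\in\mathcal Z$, chosen in §4.4. Constants $C$ are independent of $j$, $j_0$, $\zeta$ and the solution. We take $j_0$ large, uniformly in $\zeta$.

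Define $\varrho_k(t)=\zeta_kp_k(t)$, where $p_k(t)$ is the product of:

- $e^{-\nu t}$;
- a factor $\Gamma_c(0)$ for each block of direction $k$ completed by time $t$;
- a factor $\gamma_c$ if $t$ lies in the third step of a block of direction $k$.

In each factor, $c$ is the parameter of the block concerned. Since $\sum c_j^2<\infty$, we have $e^{-3\nu}/2\le p_k\le1$ for large $j_0$. For $z_k\ne0$ we introduce the time-dependent coordinates

$$\xi_k=a_k+i\theta_k=\log\big(z_k/\varrho_k(t)\big),\qquad\theta_k\in(-\pi,\pi],\qquad|\xi|=\max_k\{|a_k|,|\theta_k|\}.$$

By (2.1), a translation step with displacement $u$ leaves $a_k$ fixed and adds $u_k$ to $\theta_k$. Every function of $\xi_k$ used below vanishes for $|a_k|\ge2$, and is extended by zero to $z_k=0$. Finally, let

$$U=\{\mu:\ z_1z_2\ne0\text{ and }|\xi|<r_{j_0}/2\text{ at time }0\}.$$

### 4.2. The drift on $[0,1]$

We define $B$ in round $j$, dropping the index $j$. For $u=\theta_k-a_k$ or $u=-a_k$, set

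$$\psi(\xi_k)=n^{-1}\Phi_c(u)\,\chi(a_k/r)\,\chi(\theta_k/r).$$

By (4.1) and Lemma 3.3, this is a smooth function of $z_k$ with $|\psi|\le Cgr$ and $|\nabla\psi|\le Cg$. We use two moves.

- $E_k[u]$ is the echo block of direction $k$ with $B=-\beta_{s,\tau}\,\psi(\xi_k)\,e_{k'}$ in its first step and $B=\beta_{s_2,\delta}\,\psi(\xi_k)\,e_{k'}$ in its third step.
- $T_k$ is the drift $B=-\beta_{s,\tau}\,a_k\,\chi(a_k/r)\,e_k$ on an interval $[s,s+\tau]$.

Round $j$ is the sequence $E_k[\theta_k-a_k]$, $T_k$, $E_k[-a_k]$, performed for $k=1$ and then for $k=2$.

These moves are incompressible. In $E_k$ the translation is along $e_{k'}$ and depends only on $z_k$. In $T_k$ it depends only on $|z_k|$.

**Proposition 4.1.** *Every initial law has a unique solution on $[0,1]$. If $\mu_0\in U$, then $|\xi(t_j)|\le r_j/2$ for all $j\geq j_0$, and $z(\mu_1)=\varrho(1)$.*

*Proof.* The drift is Lipschitz on each $[0,t_j]$, and $\int_0^1\sup|b_t|\,dt<\infty$. Thus the solution is unique on $[0,1)$ and extends continuously to $t=1$.

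**Step 1: one echo.** Suppose that $|\xi(s)|\le3r/4$ at the start of $E_k[u]$. In the first step $\xi_k$ is constant, so the displacement is $-\psi(\xi_k(s))e_{k'}$.

By Lemma 3.2 and the lower bound on $|\varrho_k|$, in the third step $\xi_k$ equals a constant $\xi_k^*=\xi_k(s)+O(\varepsilon)$. The displacement there is $\psi(\xi_k^*)e_{k'}$, and both cutoffs equal $1$ at $\xi_k^*$.

The shears do not move the coordinate $x_{k'}$. Hence $a_{k'}$ is unchanged over the block, and $\theta_{k'}$ changes by $\psi(\xi_k^*)-\psi(\xi_k(s))=O(g\varepsilon)$. By Lemmas 3.2 and 3.3,

$$\xi_k(s_4)=\xi_k(s)+\log\frac{\Gamma_c(n\psi(\xi_k^*))}{\Gamma_c(0)}+O(\varepsilon)=\xi_k(s)+u(\xi_k(s))+O(\varepsilon).$$

So, up to an error $O(g\varepsilon)$, the block adds $u$ to $a_k$ and fixes the other three coordinates.

**Step 2: one round.** If $|a_k|\le r$, the move $T_k$ replaces $\theta_k$ by $\theta_k-a_k$ and changes nothing else. Without the errors, the three moves of direction $k$ act on $(a_k,\theta_k)$ by

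$$(a,\theta)\mapsto(\theta,\theta)\mapsto(\theta,0)\mapsto(0,0).$$

These maps are linear, and $|\xi|$ never increases along the chain.

Assume $|\xi(t_j)|\le r_j/2$. The error accumulated over the six moves is at most $Cg_j\varepsilon_j$, which is at most $r_{j+1}/2\le r_j/4$ by (4.1). Thus Step 1 applies to each block, and $|\xi(t_{j+1})|\le r_{j+1}/2$. We conclude by induction and continuity. ∎

### 4.3. The drift on $[1,3]$

On $[1,2]$ we set $B=0$ in the critical regime. In the smooth regime we add terms that vanish on solutions starting in $U$ but react to the fluctuations of a particle system. For $m\ge j_0$, put

$$h_m=\sqrt{r_m},\qquad D_m=e^{m^4},\qquad A_m=mD_mh_m,$$

$$f_m(a)=A_m\,\chi\Big(\frac a{D_mh_m}\Big)\Big(1-\chi\Big(\frac{2ma}{h_m}\Big)\Big).$$

Then $0\le f_m\le A_m$. Moreover,

$$f_m(a)=A_m\ \text{ if }\ h_m/m\le|a|\le D_mh_m,\qquad f_m(a)=0\ \text{ if }\ |a|\le h_m/(2m).\tag{4.2}$$

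On $I_m=[2-2^{-m},2-2^{-m-1}]$, set

$$B_t=(-1)^m\,\beta_{2-2^{-m},\,2^{-m-1}}(t)\,f_m(a_1)\,(e_1+e_2),$$

and set $B=0$ on the rest of $[1,2]$.

On $[2,3]$, choose a nondecreasing $C^1$ function $y$ with

$$y(2)=0,\qquad0<y\le1/4\ \text{ on }(2,3],\qquad y'\le y\log^2(1/y).$$

In the smooth regime, take $y(t)=\frac14e^{-1/(t-2)}$. In the critical regime, let $\hat\omega(s)=\min\{\omega(s),s\log^2(1/s)\}$ and define $y$ by $\int_0^{y(t)}ds/\hat\omega(s)=\alpha(t-2)$, with $\alpha\in(0,1]$ small. The integral converges at zero, and in this case we also have $y'\le\omega(y)$.

Let $F:\mathbb R\to[-2,2]$ be smooth, odd and nondecreasing, with $F(s)=s$ on $[-1,1]$ and $F$ constant on $[2,\infty)$. For $t\in(2,3]$, define

$$B^k_t=y'(t)\,F\big(\theta_{k'}/y(t)\big)\,\chi(\theta_{k'})\,\chi(a_{k'}),\qquad k=1,2.\tag{4.3}$$

All the drifts in this subsection are incompressible.

**Proposition 4.2.** *Let $\mu_0\in U$. The solution is unique on $[0,2]$ and satisfies $z(\mu_t)=\varrho(t)$ on $[1,2]$. For every $\sigma\in(-1,1)$, it has a continuation $\mu^\sigma$ with $z(\mu^\sigma_3)=e^{i\sigma y(3)}\varrho(3)$.*

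*Proof.* On $[1,2]$ we have $v=0$, so $a_1\equiv0$. By (4.2), the drift vanishes along the solution, and $\xi\equiv0$. For $t\ge2$, let $\mu_t^\sigma$ be the law of

$$X_2+\sqrt{2\nu}\,(W_t-W_2)+\sigma y(t)(e_1+e_2).$$

Along this curve, $a_k=0$ and $\theta_k=\sigma y$. Hence (4.3) gives $B=\sigma y'(e_1+e_2)$, which is the drift of the displayed process. ∎

### 4.4. Regularity

**Proposition 4.3.** *The parameter $\zeta$ can be chosen so that $\overline M(U)>0$, (1.6) holds, and $Q_t(z=\varrho(t))=0$ for a.e. $t\in[1,2]$. In the smooth regime $v$ is smooth. In the critical regime (1.7) holds.*

*Proof.* **Step 1: the field $v$.** In round $j$, its space-time derivatives of order $l$ are $O(c_jn_j^{2l+2})$. In the smooth regime these tend to zero for every $l$, so $v$ is smooth across $t=1$. In the critical regime,

$$\int_0^T\|v_t\|_{W^{1,\infty}}\,dt\le C\sum_jc_jn_j<\infty.$$

**Step 2: Sobolev bounds.** Let $\Sigma_t(w)$ be the set of $z$ for which one of the four coordinates has absolute value at most $w$. Whenever $B_t\ne0$, we have

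$$|B_t|\le CGw,\qquad|\nabla B_t|\le CG\,\mathbf 1_{\Sigma_t(w)}+CGw,$$

with the following values of $G$ and $w$.

| times | $G$ | $w$ |
|---|---|---|
| round $j$ | $g_j/\delta_j$ | $2r_j$ |
| $I_m$ | $2^mm^2D_m$ | $2D_mh_m$ |
| $(2,3]$ | $\log^2(1/y)$ | $2y$ |

For each $p<\infty$, the product $G^pw$ is bounded, and it tends to zero as $j\to\infty$, $m\to\infty$ or $t\downarrow2$. Since $\Sigma_t(w)\cap\mathbb D^2$ has measure at most $Cw$,

$$\|B_t\|^p_{W^{1,p}(\mathbb D^2)}\le C_pG^pw.\tag{4.4}$$

**Step 3: choice of $\zeta$.** For fixed $t$ and $z$, the set of $\zeta\in\mathcal Z$ with $z\in\Sigma_t(w)$ also has measure at most $Cw$. Therefore

$$\int_{\mathcal Z}\int_0^T\!\!\int|\nabla B_t(z(\mu))|^p\,dQ_t(\mu)\,dt\,d\zeta<\infty\qquad\text{for every }p\in\mathbb N.$$

So (1.6) holds for a.e. $\zeta$. For fixed $t$ and $\mu$, at most one $\zeta$ gives $z(\mu)=\varrho(t)$. By Fubini's theorem, for a.e. $\zeta$ we have $Q_t(z=\varrho(t))=0$ for a.e. $t$.

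Finally, the support of $z_\sharp\overline M$ contains an interior point of $\mathcal Z$. Every $\zeta$ close enough to that point gives $\overline M(U)>0$.

**Step 4: the modulus in the critical regime.** Concavity gives, for $0<r<1$ and $\ell\geq0$,

$$\min\{\ell,r\}\le\frac r{\omega(r)}\,\omega(\ell),\qquad\frac r{\omega(r)}\log\frac1r\le\int_r^1\frac{ds}{\omega(s)}\le C.\tag{4.5}$$

In round $j$,

$$|B_t(z)-B_t(z')|\le C\bar\beta_j(t)\,g_j\min\{|z-z'|,r_j\},$$

where $\bar\beta_j$ is the sum of the ten time profiles of $B$ in that round, each with integral one. By (4.5), the resulting coefficient of $\omega(|z-z'|)$ has integral over $[0,1]$ at most

$$C\sum_j\frac{g_j}{\log(1/r_j)}=C\sum_jj^4(2/3)^j<\infty.$$

On $(2,3]$, we use $y'\le\omega(y)$ and (4.5) to obtain

$$|B_t(z)-B_t(z')|\le C\frac{y'}y\min\{|z-z'|,y\}\le C\omega(|z-z'|).$$

Since $z$ is $W_1$-Lipschitz, (1.7) follows. ∎

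## 5. Failure of selection

### 5.1. Lipschitz approximations

**Proposition 5.1.** *In both regimes, the approximations in Claim (3) of Theorem 1.1 exist. Their solutions converge in $W_1$, uniformly in $t\in[0,T]$ and $\mu_0\in U$.*

*Proof.* For large $m$, choose $T_m\in(2,3)$ with $y(T_m)=h_m$, so that $T_m\to2$. Define $B^{m,\sigma}$ by the following changes to $B$:

- set it to zero in rounds $j\ge m$, on the intervals $I_l$ with $l\ge m$, and on $[2,T_m]$;
- add $\sigma h_m\beta_{1,1/2}(t)(e_1+e_2)$ on $[1,3/2]$.

The new drift is incompressible and Lipschitz in $z$, uniformly in time. It converges to $B$ in the norms (1.6), by (4.4) and dominated convergence.

Let $\mu_0\in U$. The two solutions agree up to $t_m$. After that, a block in round $j$ has no feedback and changes $\xi$ by $O(\varepsilon_j)$, by Lemma 3.2. Thus $|\xi(1)|\le r_m$.

By (4.2), the terms $f_l$ with $l<m$ vanish along the solution. At time $T_m$ we therefore have $|a_k|\le r_m$ and $|\theta_k-\sigma h_m|\le r_m$.

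Put $q_k=\theta_k/y$ for $t\ge T_m$. As long as $|q_1|,|q_2|\le1$, equation (4.3) gives

$$q_k'=\frac{y'}y\,(q_{k'}-q_k).$$

Hence $\max_k|q_k-\sigma|$ does not increase, and it stays below $r_m/h_m=h_m$. For large $m$, the condition $|q_k|\le1$ therefore persists up to time $3$.

Drive both processes with the same $X_0$ and $W$. On $[0,1]$ their distance is at most $C\sum_{j\ge m}g_jr_j$, by Gronwall's lemma. On $[1,3]$ their displacements differ by at most $Ch_m$. Both bounds tend to zero. ∎

### 5.2. Particle systems

In the smooth regime $b$ is bounded, so (1.5) has a unique strong solution [Ver81].

**Proposition 5.2.** *In the smooth regime, let $\mu_0\in U$ and $N=\lceil1/r_m\rceil$. With probability tending to one as $m\to\infty$, the coordinates of $z(\mu^N_3)$ satisfy*

$$|a_1|\le1,\qquad y(3)\le(-1)^m\theta_1\le1.$$

*Proof.* **Step 1: upper bound on the fluctuations.** We use the synchronous coupling of [Szn91]. Let $\bar\mu$ be the solution with $\sigma=0$. Let $\bar X^i$ be the corresponding independent solutions of (1.1), driven by $(X^i_0,W^i)$, and let $\bar\mu^N$ be their empirical measure. Itô's formula for $e^{i\bar X^{i,k}}$ and Doob's inequality give

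$$\mathbb E\eta\le CN^{-1/2},\qquad\eta:=\sup_{t\le3}|z(\bar\mu^N_t)-z(\bar\mu_t)|.$$

Set $\Delta_t=\eta+\sup_{s\le t}\max_i|X^i_s-\bar X^i_s|$, so that $|z(\mu_t^N)-z(\bar\mu_t)|\le C\Delta_t$.

A shear or a move $T_k$ multiplies $\Delta$ by at most $C$, by Gronwall's lemma. In a translation step of $E_k$, the $k$-th coordinates of $X^i-\bar X^i$ are constant, and $B$ depends only on $z_k$. Such a step in round $j$ therefore multiplies $\Delta$ by at most $Cg_j$.

Each round has eight steps of this kind, so (4.1) gives $\Delta_{t_m}\le e^{Cm^3}\eta$. For the remaining rounds we use only the size of $B$ and the Lipschitz bound on $v$:

$$\Delta_1\le Ce^{Cm^3}\eta+C\sum_{j\ge m}g_jr_j.$$

For $t\ge1$, write $X^i_t=\tilde X^i_t+u(t)$, where

$$\tilde X^i_t=X^i_1+\sqrt{2\nu}\,(W_t^i-W^i_1),\qquad u(t)=\int_1^tB_s(z(\mu_s^N))\,ds.$$

Let $\tilde\mu^N$ be the empirical measure of the $\tilde X^i$, and let $\tilde\xi$ be its coordinates. Then $a_k=\tilde a_k$ and $\theta_k=\tilde\theta_k+u_k$ modulo $2\pi$. The differences $\tilde X^i-\bar X^i$ are constant on $[1,3]$, and $\eta\le mh_m$ with probability tending to one. Consequently, with probability tending to one,

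$$\sup_{[1,3]}|\tilde\xi|\le D_mh_m=A_m/m.\tag{5.1}$$

**Step 2: lower bound on the fluctuations.** We claim that

$$\sup_{t\in[3/2,2]}\mathbb P\big(|a_1(t)|\le h_m/m\big)\to0.\tag{5.2}$$

Condition on the configuration at time $1$. Then $V=z_1(\tilde\mu^N_t)$ is an average of $N$ independent unit complex numbers. Its conditional mean is $V_0=e^{-\nu(t-1)}z_1(\mu_1^N)$, and $\mathbb E|V-V_0|^2\le1/N$.

By Step 1, we may assume that $|V_0|$ is bounded below by a fixed positive constant. Then

$$|V|=\operatorname{Re}\big(V\overline{V_0}/|V_0|\big)+O(|V-V_0|^2).$$

By Markov's inequality, the error term exceeds $h_m/m$ with probability $O(mh_m)$.

The main term is an average of independent variables $\cos(\alpha_i+G_i)$, where the $\alpha_i$ are fixed and the $G_i$ are centred Gaussians with variance in $[\nu,2\nu]$. The variances of these cosines are bounded below. By the Berry–Esseen theorem, the main term lies in a given interval of length $Ch_m/m$ with probability at most $C/m+CN^{-1/2}$. This proves (5.2).

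**Step 3: the displacement on $[1,2]$.** Work on the event (5.1). By (4.2), the terms $f_l$ with $l<m$ vanish. The terms with $l>m$ contribute at most $\sum_{l>m}A_l=o(A_m)$.

By (4.2), (5.2) and Fubini's theorem, the term $f_m$ contributes $(-1)^mA_m(1+o(1))$ in probability. Thus, with probability tending to one,

$$A_m/2\le(-1)^mu_k(2)\le2A_m,\qquad k=1,2.$$

**Step 4: amplification.** Assume that $m$ is even. The odd case is symmetric because $F$ is odd. On $[2,3]$ we have $|u_k|\le2A_m+2y$, so the cutoffs in (4.3) equal $1$.

Let $w=\min\{u_1,u_2\}-A_m/m$. By (5.1), $\theta_k\ge w$. Since $F$ is nondecreasing,

$$w'\ge y'F(w/y)\quad\text{a.e.},\qquad w(2)>0=y(2).$$

The function $y$ solves the corresponding differential equation, whose right-hand side is locally Lipschitz in $w$ for $t>2$. The comparison principle gives $w\ge y$. Hence $y(3)\le\theta_1(3)\le1$. ∎

### 5.3. Conclusion

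*Proof of Theorem 1.1.* Use the smooth regime. Claims (1)–(3) follow from Propositions 4.1, 4.2, 4.3 and 5.1.

For Claim (4), consider the bounded continuous function $\mu\mapsto\operatorname{Im}(z_1(\mu)/\varrho_1(3))$. By Proposition 5.2, its value at $\mu_3^N$ is at least $e^{-1}\sin y(3)$ along even $m$ and at most $-e^{-1}\sin y(3)$ along odd $m$, with probability tending to one. So $\mu_3^N$ does not converge in law. ∎

*Proof of Theorem 1.2.* For Claim (1), realize two solutions with the same $X_0$ and $W$. The bounded function $e(t)=\mathbb E|X_t-X'_t|$ satisfies

$$e(t)\le\int_0^tL\,(e+\omega(e))\,ds\le C\int_0^tL\,\omega(e)\,ds.$$

Osgood's lemma gives $e=0$. For Claim (2), apply Propositions 4.1, 4.2, 4.3 and 5.1 in the critical regime. ∎

*Proof of Corollary 1.3.* (1) The map $\mu_0\mapsto\mu^\sigma$ is Borel on $U$, being a limit of continuous maps. By Theorem 2.1, the marginals of the image of $M_0$ solve (1.3). These solutions are distinct at time $3$.

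Conversely, by the same theorem, every solution is a superposition of solutions of (1.2) that start in $U$. So it is concentrated on $\{z=\varrho(t)\}$ for $t\in[1,2]$, and this set is $Q_t$-negligible for a.e. such $t$.

(2) Let $\rho$ be a smooth positive probability density on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ with $z_1(\rho)z_2(\rho)\ne0$. Take $\overline M=\delta_{\mu_*}$, where $\mu_*$ projects to $\rho$. Then $U$ is the preimage under $z$ of a neighbourhood of $z(\rho)$.

The diffusion on $\mathbb T^d$ with drift $\nu\nabla\log\rho$ converges to $\rho$, uniformly in its initial law. Running this drift on $[-T_0,0]$, with $T_0$ large, therefore brings every law into $U$. It also keeps the particles independent. ∎

We end by checking that the diffusion is essential. Being periodic, $b$ is also a drift on $\mathbb T^d$, where the preceding proofs hold unchanged.

**Proposition 5.3.** *Let $Q\in\mathcal P(\mathcal P(\mathbb T^d))$ be invariant under push-forward by volume-preserving diffeomorphisms, as is the Dirichlet–Ferguson measure with uniform base. With $b$ unchanged and the Laplacian removed from (1.2), the solution is unique for $Q$-a.e. initial law.*

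*Proof.* On $[0,2]$ the solution is unique, because $b$ is Lipschitz on compact subsets of $[0,1)$ and of $[1,2)$. It is obtained by a sequence of steps of two kinds. The first is push-forward by a volume-preserving shear. The second is translation in a fixed direction, by an amount that is invariant under translations in that direction.

Both kinds preserve $Q$; for the second, average over those translations. Passing to the limit at $t=1$ and $t=2$, we find that $\mu_2$ has law $Q$ if $\mu_0$ does.

By translation invariance, $Q$-almost surely and for each $k$, either $z_k=0$ or $\theta_k\ne0$. Near such a point, the field (4.3) is Lipschitz uniformly in $t$. For $t$ bounded away from $2$ it is Lipschitz everywhere. Uniqueness on $[2,3]$ follows. ∎
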